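\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Tight Bounds for Instance-Optimal Kernels in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^2$, and let $k$ be the minimum size of an $\eps$-kernel of $P$. The fastest known algorithm for finding a kernel of size $k$ takes $O(n\log n)$ time. We give a deterministic algorithm that takes $O(n\log\min\{n,k/\gamma\})$ time, where $\gamma$ is the relative distance from $\eps$ to the nearest value at which the optimal size changes. For every point set, this is $O(n\log k)$ on average over $\eps$. Both bounds are optimal for algebraic computation trees. In particular, $O(n\log k)$ is impossible in the worst case: $\Omega(n\log n)$ time is needed even if $\eps$ is fixed, $k\le5$, and the convex hull has eight vertices.

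We also show that, for $\eps\le0.99$, the problem can be solved in linear time after a constant number of sorts. This yields $O(n)$ time for polynomially bounded integer coordinates, and $o(n\log n)$ time on the word RAM in general. Finally, we find the most accurate kernel of a prescribed size $k\ge5$ in $O(n\log n)$ expected time, and solve the Hausdorff version of this problem in $O(n\log^2n)$ expected time.
\end{abstract}

\section{Introduction}

Kernels, introduced by Agarwal, Har-Peled and Varadarajan~\cite{AHV}, replace a point set by a small subset that has nearly the same extent in all directions. For a set $P$ of $n$ points in $\R^2$ and a vector $u\neq0$, let
\[
 h(u)=\max_{p\in P}\ip{p}{u}\qquad\text{and}\qquad \omega(u)=h(u)+h(-u).
\]
A subset $C\subseteq P$ is an \emph{$\eps$-kernel} if $\max_{p\in C}\ip{p}{u}\ge h(u)-(\eps/2)\omega(u)$ for all $u$. That is, every projection of the convex hull $\ch(C)$ contains the corresponding projection of $\ch(P)$, shrunk by the factor $1-\eps$ about its midpoint. Let $k_\eps$ be the minimum size of an $\eps$-kernel. A kernel of this size is \emph{optimal}.

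Since $k_\eps=O(\eps^{-1/2})$ regardless of $n$~\cite{AHV}, the analogy with convex hulls~\cite{KS,Chan} suggests that an optimal kernel should be computable in $O(n\log k_\eps)$ time. We determine when this is so. The answer depends on the \emph{gap}
\[
 \gamma=\gamma(P,\eps)=\sup\bigl\{t\in[0,1/2] : k_{(1-t)\eps}=k_{(1+t)\eps}\bigr\}.
\]

\paragraph{Related work.}
Agarwal and Har-Peled~\cite{AH} computed an optimal kernel in $O(nk_\eps\log n)$ time, by reducing the problem to covering the boundary of a star-shaped polygon by halfplanes, and then to covering a circle by arcs. They also computed an $\eps$-kernel of size at most $k_{\eps/4}$ in $O(n\log n)$ time, and asked whether this time suffices for the exact problem. Wang and Xue~\cite{WX} showed that it does, by proving that one arc per halfplane is enough; see also~\cite{LW}. They proved an $\Omega(n\log n)$ lower bound for the polygon-covering problem, but not for kernels.

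In the \emph{budgeted} problem, the size $k$ is given and the error is to be minimized. It has been studied with the Hausdorff distance between $\ch(C)$ and $\ch(P)$ as the error. Klimenko and Raichel~\cite{KR} solved it in $O(n\log^3n)$ time for points in convex position. For general point sets, Har-Peled and Raichel~\cite{HR} obtained $O(\sqrt k\,(n\log n)^{3/2}+kn\log^2n)$ time and asked for a near-linear bound. Wang and Xue~\cite{WX} improved this to $O((n\log n)^{3/2})$. These three algorithms are randomized.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Running time & Ref & Remark\\
\hline\hline
Optimal kernel & $O(nk_\eps\log n)$ & \cite{AH} & \\
 & $O(n\log n)$ & \cite{WX} & \\
 & $\Theta(n\log\min\{n,k_\eps/\gamma\})$ & Thms.~\ref{t:main}, \ref{t:lower} & \\
 & $\Theta(n\log k_\eps)$ & Thms.~\ref{t:main}, \ref{t:lower} & average over $\eps$\\
 & $O(1)$ sorts $+\ O(n)$ & Thm.~\ref{t:sort} & $\eps\le0.99$\\
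\hline
Budgeted kernel & $O(n\log n)$ & Thm.~\ref{t:budget} & $k\ge5$, expected\\
\hline
Budgeted Hausdorff & $O((n\log n)^{3/2})$ & \cite{HR,WX} & randomized\\
 & $O(n\log^2n)$ & Thm.~\ref{t:haus} & expected\\
\hline
\end{tabular}
\caption{Earlier and new bounds.}\label{tab}
\end{table}

\paragraph{Our results.}
There are four results, listed also in Table~\ref{tab}.
\begin{itemize}
\item[(A)] \textsc{Output-sensitive algorithm.} We compute an optimal $\eps$-kernel, for any $\eps\in(0,1)$, in $O(n\log\min\{n,k_\eps/\gamma\})$ time (Section~\ref{s:output}). The algorithm is deterministic, always exact, and is told neither $k_\eps$ nor $\gamma$. For every $P$, its running time averaged over $\eps\in[\eps_0,2\eps_0]$ is $O(n\log k_{2\eps_0})$.
\item[(B)] \textsc{Linear time after sorting.} For $\eps\le0.99$, we compute an optimal kernel in $O(n)$ time once $P$ is sorted in $O(1)$ directions, which do not depend on $\eps$ (Section~\ref{s:sort}). Any other constant below $1$ could replace $0.99$.
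\item[(C)] \textsc{Budgeted problems.} Using (B), we find the least $\eps$ with $k_\eps\le k$ in $O(n\log n)$ expected time, for every $k\ge5$ (Section~\ref{s:budget}). The same search solves the Hausdorff version in $O(n\log^2n)$ expected time, which answers the question of~\cite{HR}.
\item[(D)] \textsc{Lower bounds.} Both bounds in (A) are tight (Section~\ref{s:lower}). Moreover, no worst-case bound of the form $n\cdot F(\eps,k_\eps,\text{number of hull vertices})$ is possible.
\end{itemize}

\paragraph{Summary.}
The bound $O(n\log k_\eps)$ is false in the worst case, and it is true and optimal on average over $\eps$ for every point set. Our algorithms build on the arc-cover view of~\cite{AH}, the pruning of arcs in~\cite{WX}, Chan's grouping technique~\cite{Chan}, and the sampling used for slope selection~\cite{DMN,Mat}.

\section{Preliminaries}\label{s:prelim}

We work in the real RAM without the floor function, except in Corollary~\ref{c:word}. We assume that $P$ does not lie on a line, since otherwise its extreme points form an optimal kernel. The \emph{error} of $p\in P$ in direction $u$ is
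\[
 e_p(u)=\frac{2\,(h(u)-\ip{p}{u})}{\omega(u)}\in[0,2].
\]
The point $p$ \emph{covers} $u$ if $e_p(u)\le\eps$. Equivalently, $\ip{p}{u}\ge g_\eps(u)$, where $g_\eps=h-(\eps/2)\omega$. A set is an $\eps$-kernel exactly when its points cover all directions. This defines $k_\eps$ for every $\eps\ge0$, as a nonincreasing function of $\eps$.

\paragraph{Normalization.}
Kernels are invariant under invertible affine maps~\cite{AHV}. Find a leftmost and a rightmost point of $P$, and a point farthest from the line through them. Apply the affine map that preserves vertical lines and sends these points to $(0,0)$, $(1,0)$ and $(t,1)$, for some $t\in[0,1]$. This takes $O(n)$ time, and now $P\subseteq[0,1]\times[-1,1]$. The width $\omega(u)$ is at least each of $|u_1|$, $|tu_1+u_2|$ and $|(t-1)u_1+u_2|$, and hence also at least $|u_2|$.

We represent directions by the points of the square $\Sq=\{u:\|u\|_\infty=1\}$, viewed as a circle of length $8$. Antipodal directions are at distance $4$ along $\Sq$, and
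\begin{equation}\label{e:fat}
 1\le\omega(u)\le3\qquad\text{for all }u\in\Sq.
\end{equation}
Each side of $\Sq$ is parameterized by $x\in[-1,1]$. On a side, $\ip{p}{u}$ is a linear function $\ell_p(x)$, which we call a \emph{line}, and $h$ is the upper envelope of these lines. Given $\ch(P)$, the $O(n)$ linear pieces of $h$, $\omega$ and $g_\eps$ can be listed in order in $O(n)$ time.

\subsection{Reduction to arc cover}

\begin{lemma}[\cite{LL}; see also \cite{AC}]\label{l:arc}
Given $N$ arcs of a circle, a smallest subfamily that covers the circle can be found in $O(N\log N)$ time, and in $O(N)$ time if the endpoints are sorted.
\end{lemma}

Call a family of arcs of $\Sq$ \emph{complete} if each member is covered by a single point of $P$, its \emph{owner}, and every arc covered by a single point of $P$ is contained in a member.

\begin{lemma}\label{l:complete}
A smallest cover of $\Sq$ by arcs of a complete family has $k_\eps$ arcs, and their owners form an optimal $\eps$-kernel.
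\end{lemma}
\begin{proof}
The owners of any cover form a kernel. Conversely, if $C$ is a kernel, then the normal cones of the vertices of $\ch(C)$ divide $\Sq$ into at most $|C|$ arcs, each covered by its vertex. Each of these lies in a member of the family.
\end{proof}

The next construction adapts the idea of Wang and Xue~\cite{WX}, in a form that works for all $\eps\ge0$. Give each $p\in P$ eight \emph{anchors}: the four corners of $\Sq$ and, on each side, a minimizer $a_p$ of the convex function $h-\ell_p$. Anchors do not depend on $\eps$. The \emph{canonical arc} of $p$ and an anchor $a$ is the connected component of $\{u:e_p(u)\le\eps\}$ that contains $a$. It is empty if $p$ does not cover $a$.

\begin{lemma}\label{l:canon}
The canonical arcs form a complete family.
\end{lemma}
\begin{proof}
Let $J$ be a closed arc covered by $p$. We may assume that $J$ contains no anchor of $p$. Then $J$ lies inside one side, say to the left of $a_p$. Let $x$ be its right endpoint, and choose $q\in P$ with $\ell_q(x)=h(x)$. Then
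\[
 (\ell_q-\ell_p)(a_p)\le(h-\ell_p)(a_p)\le(h-\ell_p)(x)=(\ell_q-\ell_p)(x).
\]
So $\ell_q-\ell_p$ is nonincreasing. It is nonnegative at $x$, and hence $q$ covers $J$. Also $h-\ell_q$ vanishes at $x$ and at $a_q$, and by convexity in between. Thus $J$ lies in the canonical arc of $q$ and $a_q$.
\end{proof}

The hull and the anchors take $O(n\log n)$ time. For each side, the region above the graph of $g_\eps$, cut off by a high horizontal line, is a monotone polygon. It can be preprocessed in $O(n)$ time for $O(\log n)$-time ray shooting~\cite{HS}. A constant number of queries gives the \emph{open} canonical arc, defined by $e_p<\eps$. The same queries, with $\ell_p$ raised infinitesimally, give the closed one. This recovers the bound of~\cite{WX}:

\begin{corollary}\label{c:nlogn}
For any $\eps\ge0$, an optimal $\eps$-kernel can be computed in $O(n\log n)$ time.
\end{corollary}

\section{An output-sensitive algorithm}\label{s:output}

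We first approximate $h$ by a function whose complexity depends on $k_\eps$ and not on $n$ or $1/\eps$. We then round the problem to a small set of directions. Two rounded problems with the same optimum certify an exact solution.

\subsection{A coarse hull}

The following procedure is in the spirit of sandwich approximations of convex functions~\cite{Rote}, and is implemented with the grouping technique of~\cite{Chan}.

\begin{lemma}\label{l:coarse}
Given $\tau>0$ and an integer $B$ with $2\le B\le n$, one can in $O(n\log B)$ time either give up, or compute a continuous piecewise-linear function $f$ on $\Sq$ with $O(B)$ pieces and $h\le f\le h+2\tau$. There is an absolute constant $c_0$ such that, for every $\eps\ge0$:
\begin{itemize}
\item[(i)] the procedure does not give up if $B\ge c_0k_\eps(1+\eps/\tau)$, and
\item[(ii)] $k_{4\tau}\le c_0k_\eps(1+\eps/\tau)$.
\end{itemize}
\end{lemma}
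\begin{proof}
We treat each side separately. Split its $n$ lines into $\lceil n/B\rceil$ groups of size at most $B$, and compute the upper envelope of each group. Let $V$ be the set of lines that appear on these envelopes. A line $\ell\in V$ is \emph{eligible} at $x$ if $\ell(x)\ge h(x)-\tau$.

Start with $x_0=-1$. Given $x_i<1$, let $q_i$ be a line of largest slope among those eligible at $x_i$. Let $x_{i+1}\le1$ be the largest value such that $h\le q_i+2\tau$ on $[x_i,x_{i+1}]$. Give up if $B$ steps do not reach $1$. Otherwise, let $f$ interpolate $h$ linearly between the points $x_i$. Then $f\ge h$ by convexity, and $f\le q_i+2\tau\le h+2\tau$ on $[x_i,x_{i+1}]$.

A step needs three binary searches per group: one to evaluate the envelope at $x_i$, one to find its last eligible line, and one to find where it crosses $q_i+2\tau$. The second is possible because the values at $x_i$ of the envelope lines, in slope order, are unimodal. So $B$ steps take $O(n\log B)$ time, as does the preprocessing.

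It remains to count the steps, supposing that we never give up. Fix $t_i\in V$ with $t_i(x_i)=h(x_i)$. In a step other than the last, $h(x_{i+1})=q_i(x_{i+1})+2\tau$. A line eligible at $x_i$ is at most $q_i+\tau$ there and is no steeper than $q_i$, so it is at most $h-\tau$ at $x_{i+1}$. This applies to $t_i$, and it shows that $t_{i+1}$ is not eligible at $x_i$. Thus
\begin{equation}\label{e:step}
 t_i(x_{i+1})\le h(x_{i+1})-\tau\qquad\text{and}\qquad t_{i+1}(x_i)<h(x_i)-\tau.
\end{equation}
In particular, the slopes of the $t_i$ increase strictly.

An optimal $\eps$-kernel divides the side into at most $k_\eps$ intervals, each covered by one line $\ell$. On such an interval, $d=h-\ell$ takes values in $[0,3\eps/2]$, by \eqref{e:fat}. Consider the steps contained in this interval, excluding the last step on the side. By \eqref{e:step}, $d$ drops by at least $\tau$ in a step with $\operatorname{slope}(t_{i+1})\le\operatorname{slope}(\ell)$. It rises by at least $\tau$ in a step with $\operatorname{slope}(t_i)\ge\operatorname{slope}(\ell)$. The steps of each kind are consecutive, and at most one step is of neither kind. So the interval contains at most $3\eps/\tau+1$ of these steps. At most $k_\eps$ other steps remain, which proves (i). Finally, the points defining the lines $q_i$, over all four sides, form a $4\tau$-kernel by \eqref{e:fat}. This proves (ii).
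\end{proof}

\subsection{Rounding the directions}

\begin{lemma}\label{l:round}
Given $\eps\in(0,2]$ and an integer $M\ge2$ with $M^9\le n$, one can in $O(n\log M)$ time either give up, or compute an $\eps$-kernel of size at most $k_{(1-1/M)\eps}$. The procedure does not give up if $M\ge33c_0k_\eps$.
\end{lemma}
\begin{proof}
Put $\eta=1/M$. Apply Lemma~\ref{l:coarse} with $\tau=\eta\eps/32$ and $B=M^2$, and give up if it does. The last claim then follows from part (i) of that lemma. Define
\[
 \hat\omega(u)=f(u)+f(-u),\qquad d_p(u)=f(u)-\ip{p}{u}\ge0,\qquad \hat e_p=2d_p/\hat\omega.
\]
We have $1\le\omega\le\hat\omega\le\omega+4\tau\le4$. Together with $h\le f\le h+2\tau$ and $e_p\le2$, this gives
\begin{equation}\label{e:hat}
 |\hat e_p-e_p|\le8\tau=\eta\eps/4.
\end{equation}

Divide $\Sq$ into $O(M^2)$ segments on which $f(u)$ and $f(-u)$ are both linear. Divide each segment into $r=14M$ equal \emph{cells}, and let $D$ be the set of the $O(M^3)$ cell endpoints. Say that $p$ is \emph{good} at $u$ if $\hat e_p(u)\le(1-\eta/4)\eps$. On a cell this is a linear inequality in $u$. Hence a point that is good at both ends of a cell is good on the whole cell, and covers it by \eqref{e:hat}. A \emph{run} of $p$ is a maximal arc made of such cells. We return the owners of a smallest cover of $\Sq$ by runs. They form an $\eps$-kernel.

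\emph{Size.} Let $C$ be an optimal $(1-\eta)\eps$-kernel, and divide $\Sq$ into the normal cones of $C$. On its cone $[z_1,z_2]$, a point $c\in C$ satisfies $\hat e_c\le(1-3\eta/4)\eps$. Define $\varphi:\Sq\to D$ by rounding down to a cell endpoint in the first half of each segment, and rounding up in the second half. This map is monotone, so the arcs $[\varphi(z_1),\varphi(z_2)]$ still cover $\Sq$. We claim that $c$ is good on its new arc.

Consider a direction $x$ that the arc gains. By symmetry, assume $x\in[\varphi(z_1),z_1)$. Then $z_1$ is in the first half of a segment $[a,b]$, and $x$ is in the same cell. Since $d_c$ is linear on $[a,b]$ and $d_c(b)\ge0$,
\[
 d_c(x)\le\frac{b-x}{b-z_1}\,d_c(z_1)\le\Bigl(1+\frac2r\Bigr)d_c(z_1).
\]
Since $\hat\omega$ is linear on $[a,b]$ with values in $[1,4]$, we also have $\hat\omega(x)\ge(1-3/r)\hat\omega(z_1)$. As $(r+2)/(r-3)\le1+\eta/2$, it follows that
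\[
 \hat e_c(x)\le(1+\eta/2)(1-3\eta/4)\eps\le(1-\eta/4)\eps.
\]
This proves the claim. So at most $|C|$ runs cover $\Sq$.

\emph{Time.} For $u\in D$, being good at $u$ means lying in a certain halfplane. Preprocess the arrangement of these $|D|$ halfplanes for point location, in $O(|D|^3)$ time by the slab method. Locate all points of $P$ in $O(n\log M)$ time. Points in the same face, of any dimension, have the same runs, so we keep one point per face. The $O(|D|^2)$ remaining points have $O(|D|^3)$ runs. These can be listed, bucket sorted, and passed to Lemma~\ref{l:arc} in $O(|D|^3)=O(M^9)=O(n)$ time.
\end{proof}

\subsection{Computing an optimal solution}

For $M=2,4,16,\ldots$, squaring each time, do the following. If $M^9>n$, use Corollary~\ref{c:nlogn} and stop. Otherwise, apply Lemma~\ref{l:round} to $\eps$ and to $\eps'=\eps/(1-1/M)$. If neither call gives up, we obtain sets $C$ and $C'$ with
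\[
 k_{(1+2/M)\eps}\le k_{\eps'}\le|C'|\le k_\eps\le|C|\le k_{(1-1/M)\eps}.
\]
If $|C|=|C'|$, then $C$ is an optimal $\eps$-kernel, and we return it. Otherwise we continue with the next $M$.

\begin{theorem}\label{t:main}
Let $P$ be a set of $n$ points in $\R^2$, and let $\eps\in(0,1)$. An optimal $\eps$-kernel of $P$ can be computed deterministically in
\[
 O\bigl(n\log\min\{n,\,k_\eps/\gamma\}\bigr)
\]
time. For every $P$ and every $\eps_0\in(0,1/2)$, if $\eps$ is uniformly distributed in $[\eps_0,2\eps_0]$, then the expected running time is $O(n\log k_{2\eps_0})$.
\end{theorem}
\begin{proof}
The algorithm stops, at the latest, once $M\ge33c_0k_\eps$ and $M>2/\gamma$. Each round costs $O(n\log M)$, including the one with $M^9>n$. These costs grow geometrically, which gives the first bound.

Let $\kappa=k_{\eps_0/2}$. By Lemma~\ref{l:coarse}(ii), $\kappa=O(k_{2\eps_0})$. The function $\eps\mapsto k_\eps$ has at most $\kappa$ jumps in $[\eps_0/2,3\eps_0]$. If $\gamma<t\le1/2$, then $\eps$ is within $2t\eps_0$ of one of them. Hence $\Pr[\gamma<t]\le4\kappa t$, and
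\[
 \mathbf{E}[\ln(1/\gamma)]=\int_0^\infty\Pr[\gamma<e^{-y}]\,dy\le\ln(4\kappa)+1.
\]
Since $k_\eps\le\kappa$, the second bound follows.
\end{proof}

If we skip the values $M<1/\eta$ and return the first set $C$ found, the dependence on the gap disappears.

\begin{corollary}
For any $\eta\in(0,1/2]$, an $\eps$-kernel of size at most $k_{(1-\eta)\eps}$ can be computed in $O(n\log(k_\eps/\eta))$ time.
\end{corollary}

\section{Linear time after sorting}\label{s:sort}

\subsection{Covering a function by sorted lines}

Let $g$ be a continuous piecewise-linear function on $[0,1]$, with its $m$ pieces given in order. Let $\ell_1,\ldots,\ell_n$ be lines with slopes $a_1\le\cdots\le a_n$, such that $\max_i\ell_i\ge g$. A line \emph{covers} $x$ if it is at least $g$ at $x$. An interval is \emph{maximal} if it is inclusion-maximal among the intervals covered by a single line. The lines may cross $g$ a total of $\Omega(nm)$ times, but the maximal intervals can be found much faster.

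Let $R_i$ be the largest $x\in[0,1]$ such that each point of $[0,x)$ is covered by one of $\ell_1,\ldots,\ell_i$, and set $R_0=0$. Symmetrically, let $L_i$ be the smallest $x\in[0,1]$ such that each point of $(x,1]$ is covered by one of $\ell_i,\ldots,\ell_n$. Both sequences are nondecreasing.

\begin{lemma}\label{l:LR}
If $\ell_i$ covers a maximal interval $[l,r]$, then $[l,r]=[L_i,R_i]$.
\end{lemma}
\begin{proof}
Suppose that a line $\ell_j$ with $j>i$ covers a point $y<l$ that $\ell_i$ does not cover. Then $\ell_j>\ell_i$ on $[y,1]$, so $\ell_j>g$ on $[l,r]$. Thus $\ell_j$ covers a larger interval, a contradiction. Since every point is covered by some line, $\ell_1,\ldots,\ell_i$ cover $[0,r]$, and so $R_i\ge r$.

Symmetrically, no $\ell_j$ with $j<i$ covers a point $y>r$ that $\ell_i$ does not cover. If $r<1$, then $\ell_i$ does not cover the points immediately to the right of $r$. Hence $R_i=r$. The proof that $L_i=l$ is the mirror image.
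\end{proof}

\begin{lemma}\label{l:sweep}
In $O(n+m)$ time, one can compute at most $n$ intervals, each with a line that covers it, that include all maximal intervals. Their left endpoints are sorted, and so are their right endpoints.
\end{lemma}
\begin{proof}
We output those intervals $[L_i,R_i]$ that are nonempty and covered by $\ell_i$. This is correct by Lemma~\ref{l:LR}.

\emph{Computing the endpoints.} Suppose $R_i>x=R_{i-1}$. For $j<i$ we have $\ell_j(x)\le g(x)$, since otherwise $R_{i-1}>x$. The points immediately to the right of $x$ are covered by none of these lines, so they are covered by $\ell_i$. Thus $\ell_i(x)\ge g(x)\ge\ell_j(x)$, and $\ell_i\ge\ell_j$ on $[x,1]$ for all $j<i$. In all cases, then, $R_i$ is found by walking to the right from $R_{i-1}$ for as long as $\ell_i\ge g$. The walks take $O(n+m)$ time in total. The $L_i$ are found symmetrically.

\emph{Testing the intervals.} Discard the indices with $L_i>R_i$, and split the others into batches. If $i$ is the first index not yet in a batch, the next batch has \emph{pivot} $s=R_i$ and consists of all remaining $j$ with $L_j\le s$. Each interval of a batch contains its pivot, and lies between the preceding and the following pivots. So each breakpoint of $g$ is relevant to $O(1)$ batches.

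In a batch, we test whether $\ell_i\ge g$ on $[s,R_i]$, in increasing order of $i$. The two endpoints are tested directly. For the interior, we need the maximum of $y-a_ix$ over the vertices $(x,y)$ of the graph of $g$ with $s<x<R_i$. We keep an upper convex chain on a stack. Given $i$, we insert the new vertices from left to right as in Graham's scan. Then we pop the top vertex for as long as the last edge has slope at most $a_i$. When a vertex is removed, for every slope $a\ge a_i$ some remaining vertex has at least as large a value of $y-ax$. So removed vertices are never needed again. All remaining edges have slope above $a_i$, so the top vertex attains the maximum. Each vertex is pushed once. The intervals $[L_i,s]$ are tested by the mirror procedure, in decreasing order of $i$. The total time is $O(n+m)$.
\end{proof}

\subsection{From lines to the circle}

\begin{lemma}\label{l:short}
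For $\eps<1$, an arc of $\Sq$ covered by a single point has length at most $4-(1-\eps)/3$.
\end{lemma}
\begin{proof}
For $p\in P$, let
\[
 F(u)=\ip{p}{u}-g_\eps(u)=\Bigl(1-\frac\eps2\Bigr)\min_{q\in P}\ip{p-q}{u}+\frac\eps2\max_{q\in P}\ip{p-q}{u}.
\]
Since $\|p-q\|_1\le3$, the function $F$ is $3$-Lipschitz along $\Sq$. Also $F(v)+F(-v)=-(1-\eps)\omega(v)\le-(1-\eps)$. Suppose $p$ covers two directions $u,v$ at distance $\lambda\le4$. Then $-v$ is at distance $4-\lambda$ from $u$, so
\[
 0\le F(u)\le F(-v)+3(4-\lambda)\le-(1-\eps)+3(4-\lambda).\qedhere
\]
\end{proof}

Let $\eps\le0.99$ and $\rho=1/600$. A \emph{chart} is a closed arc of $\Sq$ of length $4-\rho$ that starts at a multiple of $\rho$. There are $O(1)$ charts. By Lemma~\ref{l:short}, an arc covered by one point has length at most $4-2\rho$, and so lies in a chart.

A chart with endpoints $s,t$ spans an angle less than $\pi$. Its directions are therefore those of the vectors $u(x)=(1-x)s+xt$, for $x\in[0,1]$. The function $\ip{p}{u(x)}$ is a line of slope $\ip{p}{t-s}$, and $g_\eps(u(x))$ has $O(n)$ linear pieces.

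For each chart, sort $P$ by $\ip{p}{t-s}$. From any one of these orders, compute $\ch(P)$ in linear time, and then $g_\eps$. Apply Lemma~\ref{l:sweep} in every chart. The resulting $O(n)$ arcs form a complete family, and their endpoints come in $O(1)$ sorted lists, which we merge. Lemmas~\ref{l:arc} and~\ref{l:complete} now give the following.

\begin{theorem}\label{t:sort}
Given a set $P$ of $n$ points in $\R^2$, one can find $O(1)$ directions in $O(n)$ time with the following property. Once $P$ is sorted along each of them, an optimal $\eps$-kernel for any $\eps\in[0,0.99]$ can be computed deterministically in $O(n)$ time.
\end{theorem}

\begin{corollary}\label{c:word}
Let $\eps\le0.99$. An optimal $\eps$-kernel of the vertices of a convex polygon, given in order, can be computed in $O(n)$ time. On a word RAM with multiplication, let the coordinates be one-word integers and let $\eps$ be a ratio of two such integers. Then an optimal $\eps$-kernel can be computed in $O(n\log\log n)$ deterministic time, or in $O(n\sqrt{\log\log n})$ expected time. If the coordinates are bounded by $n^{O(1)}$, it can be computed in $O(n)$ deterministic time.
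\end{corollary}
\begin{proof}
A convex polygon is sorted in any direction by merging two chains. On the word RAM, every number used above is a rational expression of constant size in the input, so each operation takes $O(1)$ time. After clearing a common denominator, the keys of each sort are integers of $O(1)$ words. They have $O(\log n)$ bits if the coordinates are bounded by $n^{O(1)}$. Apply the algorithms of~\cite{Han} and~\cite{HT}, or radix sort.
\end{proof}

\section{The budgeted problems}\label{s:budget}

We are now given $k$, and we seek $\eps^*=\min\{\eps\ge0:k_\eps\le k\}$. Assume that $\ch(P)$ has more than $k$ vertices, so that $\eps^*>0$. We identify $O(n^2)$ candidate values and search them by random sampling, as is done for slope selection~\cite{DMN,Mat}. Sampling is also used in~\cite{HR}. What makes the search fast here is that we can sample directly from the candidates that lie in a given range.

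\subsection{Thresholds}

Fix $\bar\eps>0$ such that no single point covers $\Sq$ for any $\eps<\bar\eps$. Unroll $\Sq=\R/8\mathbb{Z}$, so that errors and anchors repeat with period $8$. An \emph{item} is a pair $A=(p,a)$, where $a\in[0,24)$ is an anchor of $p$. There are $O(n)$ items. For $\eps<\bar\eps$, let $[l_A(\eps),r_A(\eps)]$ be the unrolled canonical arc that contains $a$. For $\eps\le\bar\eps$, let $(l^\circ_A(\eps),r^\circ_A(\eps))$ be the open one. An empty arc has $l=+\infty$ and $r=-\infty$.

The \emph{threshold} of an ordered pair of items $A=(p,a)$ and $B=(q,b)$ is
\[
 \theta(A,B)=
 \begin{cases}
 \displaystyle\min_{z\in[a,b]}\max\Bigl\{\max_{[a,z]}e_p,\ \max_{[z,b]}e_q\Bigr\} & \text{if }a\le b,\\[2mm]
 \max\{e_p(a),e_q(b)\} & \text{if }a>b.
 \end{cases}
\]
By the definition of the arcs,
\begin{equation}\label{e:theta}
 \theta(A,B)\le\eps\iff r_A(\eps)\ge l_B(\eps),\qquad
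 \theta(A,B)<\eps\iff r^\circ_A(\eps)>l^\circ_B(\eps).
\end{equation}

A threshold can be computed in $O(n)$ time, given $\ch(P)$. Divide $[a,b]$ into $O(n)$ segments on which $h$ and $\omega$ are linear. On each segment, $e_p$ and $e_q$ are monotone, and they either coincide or meet at most once. Compute the prefix maxima of $e_p$ and the suffix maxima of $e_q$ at the segment endpoints. On one segment, the function to be minimized is then the maximum of $e_p(z)$, $e_q(z)$ and a constant. Its minimum is attained at an endpoint or where $e_p=e_q$.

\begin{lemma}\label{l:thr}
If $\eps^*<\bar\eps$, then $\eps^*$ is a threshold.
\end{lemma}
\begin{proof}
At $\eps^*$, some family of at most $k$ nonempty canonical arcs covers $\Sq$. Its unrolled copies are closed intervals of length less than $8$ that form a locally finite cover of $\R$. So their intersection graph is connected. Two copies that meet have anchors less than $16$ apart, and hence are a translate of a pair of items $A,B$.

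Let $\eps'$ be the largest of $\theta(A,B)$ and $\theta(B,A)$ over these pairs. By \eqref{e:theta}, $\eps'\le\eps^*$, and the same pairs still meet at $\eps'$. The union of the copies at $\eps'$ is thus connected and periodic, so it is $\R$. Hence $k_{\eps'}\le k$, and $\eps'=\eps^*$.
\end{proof}

\subsection{The search}

\begin{lemma}\label{l:search}
Suppose that, for any $\eps\le\bar\eps$, time $T\ge n$ suffices to decide whether $k_\eps\le k$, and to build a structure that returns any canonical arc in $O(\log n)$ time. Then $\tilde\eps=\min\{\eps^*,\bar\eps\}$ can be computed in $O(T\log n)$ expected time.
\end{lemma}
\begin{proof}
We maintain $\lo<\tilde\eps\le\hi$, starting with $\lo=0$ and $\hi=\bar\eps$. A pair of items is \emph{active} if its threshold lies in the open interval $(\lo,\hi)$. When no pair is active, $\tilde\eps=\hi$ by Lemma~\ref{l:thr}. By \eqref{e:theta}, the pair $(A,B)$ is active exactly when
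\[
 r_A(\lo)<l_B(\lo)\qquad\text{and}\qquad r^\circ_A(\hi)>l^\circ_B(\hi).
\]
This is a dominance relation between two planar sets of $O(n)$ points.

A round starts by computing these points, and then drawing $s=\lceil\sqrt n\rceil$ independent uniformly random active pairs. This takes $O(T+n\log n)$ time. Indeed, one sweep with an order-statistics tree counts the active partners of each $A$. We then draw the first items and the ranks of their partners, and a second sweep finds the partners.

While some sampled pair is still active, pick such a pair at random and compute its threshold $\theta$. Set $\hi=\theta$ if $k_\theta\le k$, and $\lo=\theta$ otherwise. Then find which sampled pairs remain active, using $O(s)$ arc queries. An iteration costs $O(T)$. As in quickselect, the expected number of iterations is $O(\log n)$.

Suppose $X$ pairs are active when a round starts. List those with $\theta<\tilde\eps$ in decreasing order of $\theta$. The $i$th stays active only if none of the first $i$ is sampled, which has probability $(1-i/X)^s$. So at most $X/(s+1)$ of them stay active in expectation. The same holds for the pairs with $\theta\ge\tilde\eps$. After $j$ rounds, the expected number of active pairs is therefore $O(n^2)\cdot(2/\sqrt n)^j$. Hence the expected number of rounds is $O(1)$.
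\end{proof}

\begin{theorem}\label{t:budget}
Given a set $P$ of $n$ points in $\R^2$ and an integer $k\ge5$, the least $\eps$ for which $P$ has an $\eps$-kernel of size at most $k$, and such a kernel, can be computed in $O(n\log n)$ expected time. The same holds for $k\in\{3,4\}$ if $\eps^*\le0.99$. Otherwise, in $O(n\log^2n)$ expected time one can solve the problem or report that $\eps^*\ge1$.
\end{theorem}
\begin{proof}
Take $\bar\eps=0.99$. After the sorts of Theorem~\ref{t:sort}, that theorem and the ray-shooting structure of Section~\ref{s:prelim} give $T=O(n)$. If $k_{0.99}>k$, take $\bar\eps=1$ instead, with $T=O(n\log n)$ from Corollary~\ref{c:nlogn}. Both values of $\bar\eps$ are allowed, by Lemma~\ref{l:short}. Apply Lemma~\ref{l:search}, and compute an optimal kernel for the value found.

It remains to check that $k_{0.99}\le5$. By a theorem of Sas~\cite{Sas}, a planar convex body contains a convex pentagon with at least $\frac5{2\pi}\sin\frac{2\pi}5>0.756$ of its area. The area of a convex hull is a convex function of each of its points. So some set $C$ of at most five vertices of $\ch(P)$ spans at least this fraction of the area. Suppose $h(u)-\max_{p\in C}\ip{p}{u}=\delta\,\omega(u)$. Scale $\ch(P)$ by $\delta$ about its extreme point in direction $u$. The copy lies in $\ch(P)$ and avoids the interior of $\ch(C)$. Hence $\delta^2\le0.244$, and $2\delta<0.99$.
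\end{proof}

\subsection{Hausdorff approximation}

Skip the normalization, and redefine $e_p(u)=(h(u)-\ip{p}{u})/\|u\|_2$. The Hausdorff distance between $\ch(C)$ and $\ch(P)$ is then $\max_u\min_{p\in C}e_p(u)$. Lemmas~\ref{l:complete}, \ref{l:canon}, \ref{l:thr} and~\ref{l:search} hold with the same proofs, given the following three facts.

First, on a side of $\Sq$ we now have $g_\eps(x)=h(x)-\eps\sqrt{1+x^2}$. This curve can be preprocessed in $O(n\log n)$ time for $O(\log n)$-time ray shooting from above~\cite[Section~7]{AH}. So $T=O(n\log n)$. Second, thresholds still take $O(n)$ time. Indeed, where $h$ is linear, $e_p$ and $e_q$ are sinusoids in the angle of $u$, and $O(1)$ further subdivisions make them monotone. Third, we can take $\bar\eps=\min_{p\in P}\max_{q\in P}\|p-q\|_2$, which is the best error of a single point. It is found in $O(n\log n)$ time from the farthest-point Voronoi diagram, and $\eps^*\le\bar\eps$. We obtain the following.

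\begin{theorem}\label{t:haus}
Given a set $P$ of $n$ points in $\R^2$ and $k\ge1$, a subset $C\subseteq P$ of size at most $k$ that minimizes the Hausdorff distance between $\ch(C)$ and $\ch(P)$ can be computed in $O(n\log^2n)$ expected time.
\end{theorem}

\section{Lower bounds}\label{s:lower}

We use algebraic computation trees. The input is a list of points, in which repetitions are allowed. Ben-Or~\cite{BO} proved that a tree of depth $T$ on $\R^N$ accepts a set with $2^{O(T+N)}$ connected components.

Each of our two constructions has some fixed points and $N=\Theta(n)$ \emph{free} points, which move on a rationally parameterized curve. It has $m^N$ \emph{hard} inputs with a common optimum $\kappa$, and every path between two hard inputs passes through an input whose optimum is not $\kappa$.

Suppose an algorithm finishes within $T$ steps on half of the hard inputs. Stop it after $T$ steps, and accept if it has returned $\kappa$ points. The accepted set has at least $m^N/2$ components, so $T+n=\Omega(n\log m)$. In both constructions, moving any one free point of a hard input can change the optimum, so also $T=\Omega(n)$. Hence $T=\Omega(n\log m)$. By averaging over the hard inputs, the bound also holds for the expected time of a Las Vegas algorithm.

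\subsection{Large optimum and large gap}

\begin{lemma}\label{l:lb1}
Let $3\le m\le n/2$ and $\eps_0=1/(4m^2)$. For every $\eps\in[\eps_0,2\eps_0]$, computing an optimal kernel takes $\Omega(n\log m)$ time on inputs with $k_\eps=m$ and $\gamma=1/2$. The bound also holds on average over $\eps\in[\eps_0,2\eps_0]$.
\end{lemma}
\begin{proof}
The fixed points are the vertices of a regular $m$-gon inscribed in the unit circle, and the free points move on this circle. In the direction of a point $z\in P$, a point at angle at least $\pi/(2m)$ from $z$ has error at least $1-\cos(\pi/(2m))\ge1/m^2$. So for $\eps<1/m^2$, a kernel has a point at angle less than $\pi/(2m)$ from each $z\in P$. The optimum is therefore at least $m$. It is at least $m+1$ if some free point is midway between two consecutive vertices.

For each assignment of the free points to the vertices, form a hard input by placing them at distinct positions within distance $\eps_0/4$ of their vertices. The $m$-gon has width at least $1$, so its vertices form an $(\eps_0/2)$-kernel. The optimum is thus $m$ throughout $[\eps_0/2,3\eps_0]$. On a path between two hard inputs, some free point passes a midway position. The hard inputs do not depend on $\eps$, so the bound survives averaging over $\eps$.
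\end{proof}

\subsection{Constant optimum and constant hull size}

Circular arc cover needs $\Omega(n\log n)$ time~\cite{LL}. We show that a hard instance of it, in which four arcs must close up exactly, fits inside a fixed octagon.

\begin{lemma}\label{l:lb2}
Fix $\eps\in(0,1/100]$, let $n$ be sufficiently large, and let $4\le m\le n/6$. Computing an optimal kernel takes $\Omega(n\log m)$ time on inputs with eight hull vertices, $k_\eps=5$, and $\gamma\ge\eps/(110m)$.
\end{lemma}
\begin{proof}
Set $\lambda=1/(1-\eps)$, $\mu=\lambda-1$, $\beta=3\mu/2$ and $\Delta=\mu/(8m)$. Let
\[
 U=\{(x,y):|x|\le1,\ |y|\le1,\ |x|+|y|\le2-\beta\},\qquad K=\lambda U.
\]
Every input will have hull $K$. Since $K$ is centrally symmetric, $g_{\eps'}=(1-\eps')h$ is convex for all $\eps'<1$, and $g_\eps$ is the support function of $U$. Define the \emph{slack} $\sigma(p,u)=\ip{p}{u}-g_\eps(u)$. Replacing $\eps$ by $\eps'$ changes slacks on $\Sq$ by at most $3|\eps'-\eps|$.

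Let $Q$ be the counterclockwise rotation by $\pi/2$, and let $u(s)=(1,s)$. For $s\in[0,1]$, we have $g_\eps(Q^ju(s))=1+(1-\beta)s$. For $t\in[0,\mu/8]$, let
\[
 a(t)=(a_1,a_2)=\frac{1+(1-\beta)t}{1+t^2}\,(1-t,\ 1+t).
\]
This point has slack zero at $u(t)$ and at $Qu(t)$. It satisfies
\[
 1-2t\le a_1\le1\le a_2\le(1+t)^2<\lambda,\qquad a_1+a_2\le2+\mu/4<\lambda(2-\beta),
\]
so it lies inside $K$. For $s\in[0,1]$,
\begin{equation}\label{e:slack}
 \sigma(a(t),u(s))=(s-t)(a_2-1+\beta),\qquad \sigma(a(t),Qu(s))=(t-s)(a_1+1-\beta),
\end{equation}
and in both products the second factor is at least $\beta$.

The fixed points are the vertices of $K$ and the points $Q^ja(i\Delta)$, for $j=1,2,3$ and $i=0,\ldots,m$. The free points have the form $a(t)$ with $t\in[0,m\Delta]$. If some free parameter $t$ is a multiple of $\Delta$, then the four points $Q^ja(t)$ form a kernel. Indeed, each covers both ends of a quarter turn, and $g_\eps$ is convex.

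For each assignment of the free points to the $m$ intervals $[i\Delta,(i+1)\Delta]$, form a hard input by choosing distinct parameters in the middle thirds of the assigned intervals. A path between two hard inputs passes through an input with optimum at most $4$. It remains to show that a hard input has $k_{\eps'}=5$ whenever $|\eps'-\eps|\le\beta\Delta/20$. This gives $\gamma\ge\beta\Delta/(20\eps)\ge\eps/(110m)$. Such a change of $\eps$ moves slacks by less than $\beta\Delta/6$, and every slack used below has absolute value at least $\beta\Delta/6$.

\emph{Four points do not suffice.} Every input point is within $L_\infty$-distance $\mu$ of one of the points $(\pm1,\pm1)$. This divides $P$ into four clusters. In direction $(1,1)$, the points outside the cluster at $(1,1)$ have slack at most $-1$. By symmetry, a kernel with at most four points has exactly one point in each cluster.

Suppose it contains the vertex $v=(\lambda,\lambda(1-\beta))$. Since $\lambda(1-\beta)\le1-\mu/2$, the slack of $v$ in direction $(1/10,1)$ is at most $\mu/10-\mu/2+\beta/10=-\mu/4$. The other clusters have slack below $-1/10$ there, so this direction is not covered. By symmetry, the kernel contains no vertex of $K$.

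The kernel is therefore $\{Q^ja(t_j):j=0,\ldots,3\}$. Here $t_1,t_2,t_3$ are multiples of $\Delta$, and $t_0$ is at least $\Delta/3$ away from every multiple. So $t_{j+1}\ge t_j+\Delta/3$ for some $j$, with indices modulo $4$. Consider the direction $Q^{j+1}u((t_j+t_{j+1})/2)$. By \eqref{e:slack}, the points with indices $j$ and $j+1$ have slack at most $-\beta\Delta/6$ there. The other two have slack at most $-1$. This is a contradiction.

\emph{Five points suffice.} Let $v'=(\lambda(1-\beta),\lambda)$. Consider the cyclic sequence of directions and points
\[
 u(\tfrac\Delta2),\ v,\ (1,1),\ v',\ Qu(\tfrac{7\Delta}2),\ Qa(3\Delta),\ Q^2u(\tfrac{5\Delta}2),\ Q^2a(2\Delta),\ Q^3u(\tfrac{3\Delta}2),\ Q^3a(\Delta).
\]
Each point has slack at least $\beta\Delta/2$ in both adjacent directions. For the last three points, this follows from \eqref{e:slack}. The vertex $v$ is extreme in both of its directions, and $v'$ is extreme in direction $(1,1)$, so these slacks are at least $\mu$. Finally, $\sigma(v',Qu(7\Delta/2))\ge\mu-7\Delta\ge3\mu/4$. Consecutive directions are less than $\pi$ apart and $g_{\eps'}$ is convex, so the five points cover $\Sq$.
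\end{proof}

Use Lemma~\ref{l:lb1} with $m=\min\{k,\lfloor n/2\rfloor\}$. When $1/\gamma$ exceeds a suitable constant, also use Lemma~\ref{l:lb2} with $\eps=1/100$ and $m=\Theta(\min\{n,1/\gamma\})$. The larger of the two bounds gives the first claim below. The other two claims restate the lemmas.

\begin{theorem}\label{t:lower}
Let $k\ge5$ and $\gamma\in(0,1/2]$. In the algebraic computation tree model, computing an optimal kernel for inputs with $n$ points, optimum at most $k$, and gap at least $\gamma$ requires $\Omega(n\log\min\{n,k/\gamma\})$ time. The average-case bound of Theorem~\ref{t:main} is also tight. For every fixed $\eps\le1/100$, the problem requires $\Omega(n\log n)$ time even if $k_\eps\le5$ and $\ch(P)$ has eight vertices.
\end{theorem}

Both constructions only require deciding whether $k_\eps$ is at most a given number. So the $O(n\log n)$ bound of Theorem~\ref{t:budget} is also optimal in the worst case.

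\section{Conclusions}

In the algebraic model, the complexity of computing an optimal planar kernel is $\Theta(n\log\min\{n,k_\eps/\gamma\})$, for the whole range $\eps\in(0,1)$. Our other algorithms leave a few cases open. The reduction to sorting needs $\eps$ to be bounded away from $1$. The budgeted algorithms are randomized, and they take an extra logarithmic factor for the Hausdorff distance and for three or four points with error close to $1$. We have not considered the weak kernels of~\cite{AHV,AH}, which preserve only the widths. It would be interesting to know their exact complexity.

\end{document}
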